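\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}

\title{Rapid decay for Wise's group from its Bass--Serre tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barr\'e and Pichot that Wise's non-Hopfian group has rapid decay and polynomial branching. It uses Britton's lemma, medians in a tree, and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

Wise's example \cite{Wise} of a non-Hopfian CAT(0) group is
\[
G=\langle a,b,c,s,t\mid c=ab=ba,\ c^2=sas^{-1}=tbt^{-1}\rangle .
\]
Write $\ell$ for the word length in these five generators and $B_r$ for the set of elements of length at most $r$.

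\emph{Rapid decay} for $(G,\ell)$ is the existence of a polynomial $P$ such that
\[
\|f*g\|_2\le P(r)\|f\|_2\|g\|_2
\]
whenever $r\geq0$, $f,g\in\C G$ and $f$ vanishes outside $B_r$. Haagerup \cite{Haa} discovered this inequality for free groups, and Jolissaint \cite{Jol} began its general study; \cite{Cha} is a survey. Barr\'e and Pichot \cite{BP} established it for $G$, in answer to a question of Sapir. We reprove their theorem with an explicit bound.

\begin{theorem}\label{main}
Wise's group has rapid decay with respect to $\ell$. More precisely, if $f,g\in\C G$ and $f$ is supported in $B_r$, then
\[
\|f*g\|_2\le 6\,(r+1)^{5/2}\,\|f\|_2\|g\|_2 .
\]
\end{theorem}

Lafforgue \cite{Laf} proved the Baum--Connes conjecture for groups with rapid decay that act properly and cocompactly by isometries on a CAT(0) space. So, as in \cite{BP}, one obtains:

\begin{corollary}
The Baum--Connes conjecture without coefficients holds for $G$.
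\end{corollary}

The proof of Theorem \ref{main} takes place in the tree on which $G$ acts with vertex stabilizers $\Z^2$. We sort the products $xy$ according to the median of the corresponding three vertices. Once this median is fixed, as seen from each end of $x$, only $O(r^2)$ choices of $x\in B_r$ remain, and the trivial $\ell^1$ bound for convolution is enough.

\begin{remark}
\begin{enumerate}
\item The proof in \cite{BP} works in Wise's CAT(0) complex. It classifies intersections of strips, builds an envelope around every geodesic, analyses geodesic triangles case by case, and then applies a criterion from \cite{BPrank}. None of these steps is needed here.

\item The closest earlier work is that of Chatterji and Gautero \cite[Proposition 1.3]{CG}, on graphs of groups whose vertex groups have rapid decay and are polynomially distorted. With the distortion estimate in the proof of Lemma \ref{growth} below, their result also gives rapid decay for $G$. They transfer convolutions to a free product by means of normal forms, and then invoke Jolissaint's theorem on free products. Kunnawalkam Elayavalli, Patchell and Teryoshin \cite{KPT} treat amalgams by a case analysis of cancellation in reduced words. We replace both the reduction and the free product theorem by the single computation of Section \ref{S-RD}.

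\item Cutting triangles at a centre and applying Cauchy--Schwarz is Haagerup's idea, developed in particular by Chatterji and Ruane \cite{CR} and by Sapir \cite{Sap}. Our centres are vertices of a tree with infinite stabilizers, and we do not use the criteria of those papers. The norm in Section \ref{S-growth} is a substitute for Wise's flat metric, in which $a$, $b$ and $c^2$ have equal lengths.
\end{enumerate}
\end{remark}

Sections \ref{S-growth}--\ref{S-RD} contain the whole proof of Theorem \ref{main}. Section \ref{S-branching} recovers the stronger geometric statement of \cite{BP}, that $G$ has \emph{polynomial branching}. Section \ref{S-general} extends the argument to any finitely generated group acting on a tree. Since $B_r=B_{\lfloor r\rfloor}$, we take $r\ge0$ to be an integer throughout.

\section{Growth of the vertex group}\label{S-growth}

The presentation exhibits $G$ as an HNN extension of $A=\langle a,b\rangle\cong\Z^2$ with two stable letters $s$ and $t$. Britton's lemma \cite[IV.2]{LS} says the following. If a product
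\begin{equation}\label{word}
\alpha_0u_1\alpha_1\cdots u_n\alpha_n\qquad(\alpha_i\in A,\ u_i\in\{s^{\pm1},t^{\pm1}\})
\end{equation}
with $n\ge1$ lies in $A$, then some $u_i\alpha_iu_{i+1}$ is the left side of one of the relations
\begin{equation}\label{pinch}
sa^ks^{-1}=c^{2k},\quad tb^kt^{-1}=c^{2k},\quad s^{-1}c^{2k}s=a^k,\quad t^{-1}c^{2k}t=b^k,
\end{equation}
where $k\in\Z$.

\begin{lemma}\label{growth}
We have $\#(A\cap B_r)\le(2r+1)(4r+1)$.
\end{lemma}

\begin{proof}
Define a norm on $A$ by
\[
N(a^ib^j)=\max\bigl(|i-j|,\tfrac14|i+j|\bigr).
\]
Then $N(a^k)=N(b^k)=N(c^{2k})=|k|$ and $N(c^{\pm1})=\frac12$. Thus every $\alpha\in A\cap B_r$ has an expression \eqref{word} with $\sum N(\alpha_i)\le r$. If $n\geq 1$, apply one of the relations \eqref{pinch}. It replaces some $u_i\alpha_iu_{i+1}$ by an element of $A$ with the same norm as $\alpha_i$, which we merge with $\alpha_{i-1}$ and $\alpha_{i+1}$. This lowers $n$ without increasing $\sum N(\alpha_i)$. By induction, $N(\alpha)\le r$.

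Finally, $N(a^ib^j)\le r$ allows $2r+1$ values of $i-j$, and for each of them at most $4r+1$ values of $j$.
\end{proof}

\section{Sorting triangles by their median}\label{S-median}

Let $T$ be the graph with vertex set $G/A$ in which $xA$ is joined to $xsA$ and to $xtA$, for every $x\in G$. It is a tree, the Bass--Serre tree of the extension \cite[I.5]{Ser}. The group $G$ acts on it by left multiplication, and the vertex $o=A$ has stabilizer $A$. We write $d$ for the distance in $T$ and $[v,w]$ for the set of vertices of the segment from $v$ to $w$. The \emph{median} of three vertices is the vertex common to the three segments joining them.

Fix $r$. For vertices $v,w$ of $T$, put
\begin{align*}
X_{v,w}&=\{x\in B_r:\ v\in[o,xo],\ xw=v\},\\
Y_v&=\{y\in G:\ v\in[o,yo],\ d(o,v)\le r\}.
\end{align*}

\begin{lemma}\label{cover}
\begin{enumerate}
\item[(i)] An element of $G$ lies in at most $r+1$ of the sets $X_{v,w}$, and in at most $r+1$ of the sets $Y_v$.
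\item[(ii)] Each $X_{v,w}$ is contained in a set $p\,(A\cap B_{2r})\,q$ with $p,q\in G$.
\item[(iii)] For all $x\in B_r$ and $y\in G$ there are $v,w$ such that $x\in X_{v,w}$, $y\in Y_w$ and $xy\in Y_v$.
\end{enumerate}
\end{lemma}

We first relate words in $G$ to segments in $T$.

\begin{lemma}\label{prefix}
Let $x\in G$. Then $d(o,xo)\le\ell(x)$, and every vertex of $[o,xo]$ equals $po$ for some factorization $x=pq$ with $\ell(p)+\ell(q)=\ell(x)$.
\end{lemma}

\begin{proof}
As $p$ runs through the prefixes of a shortest word for $x$, the vertex $po$ moves from $o$ to $xo$ by steps of length $0$ or $1$. A path in a tree visits every vertex of the segment between its ends.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
(i) If $x\in X_{v,w}$, then $v$ is one of the at most $r+1$ vertices of $[o,xo]$, and $w=x^{-1}v$. If $y\in Y_v$, then $v$ is one of the first $r+1$ vertices of $[o,yo]$.

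(ii) Suppose that $x_0\in X_{v,w}$. By Lemma \ref{prefix}, $x_0=pq$ with $v=po$ and $\ell(p)+\ell(q)\le r$. Then $w=x_0^{-1}v=q^{-1}o$. For every $x\in X_{v,w}$, the element $p^{-1}xq^{-1}$ therefore fixes $o$, and it has length at most $2r$.

(iii) Let $v$ be the median of $o,xo,xyo$, and let $w=x^{-1}v$. Then $v$ lies in $[o,xo]$ and in $[o,xyo]$, while $w\in x^{-1}[xo,xyo]=[o,yo]$. Moreover $d(o,v)+d(o,w)=d(o,xo)\le r$.
\end{proof}

\section{The convolution inequality}\label{S-RD}

\begin{proof}[Proof of Theorem \ref{main}]
As $|f*g|\le|f|*|g|$, we may assume $f,g\ge0$. Put $h=f*g$. Let $f_{v,w}$, $g_w$, $h_v$ be the restrictions of $f$, $g$, $h$ to $X_{v,w}$, $Y_w$, $Y_v$ respectively, extended by zero.

By Lemmas \ref{growth} and \ref{cover}(ii), the support of $f_{v,w}$ has at most $(4r+1)(8r+1)\le M^2$ elements, where $M=6(r+1)$. Hence
\begin{equation}\label{piece}
\|f_{v,w}*g_w\|_2\le\|f_{v,w}\|_1\|g_w\|_2\le M\|f_{v,w}\|_2\|g_w\|_2 .
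\end{equation}
Using in turn Lemma \ref{cover}(iii), inequality \eqref{piece}, Cauchy--Schwarz over the pairs $(v,w)$, and Lemma \ref{cover}(i), we get
\begin{align*}
\|h\|_2^2&=\sum_{x,y}f(x)g(y)h(xy)\le\sum_{v,w}\langle f_{v,w}*g_w,\,h_v\rangle\\
&\le M\sum_{v,w}\|f_{v,w}\|_2\|g_w\|_2\|h_v\|_2\\
&\le M\Bigl(\sum_{v,w}\|f_{v,w}\|_2^2\Bigr)^{1/2}\Bigl(\sum_w\|g_w\|_2^2\Bigr)^{1/2}\Bigl(\sum_v\|h_v\|_2^2\Bigr)^{1/2}\\
&\le M(r+1)^{3/2}\,\|f\|_2\|g\|_2\|h\|_2 .
\end{align*}
This is the stated bound, and one may take $P(r)=6(r+1)^3$.
\end{proof}

\section{Polynomial branching}\label{S-branching}

Barr\'e and Pichot derive rapid decay from the next theorem. We did not need it above, but it follows from the same lemmas.

\begin{theorem}\label{branching}
The group $G$ has polynomial branching with respect to $\ell$.
\end{theorem}

Here is the terminology of \cite{BP,BPrank}. A \emph{triangle} is a triple $(x,y,z)$ in $G$ with $xy=z$. A \emph{$3$-path to $z$} is a triple in $G$ with product $z$. It is \emph{$(\kappa,\delta)$-geodesic} if the lengths of its entries add up to at most $\kappa\ell(z)+\delta$.

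\begin{definition}\label{def}
\emph{Polynomial branching} means that there are constants $\kappa\geq1$ and $\delta\geq0$, sets $C_z^r$ of $(\kappa,\delta)$-geodesic $3$-paths to $z$, a set $\mathfrak s$ of triangles, and a polynomial $Q$, with the following properties.
\begin{enumerate}
\item[(a)] For all $z$ and $r$, $\#C_z^r\le Q(r)$.
\item[(b)] For all $z$ and $r$, at most $Q(r)$ triangles $(x,y,z)\in\mathfrak s$ have $\ell(x)\le r$.
\item[(c)] For every triangle $(x,y,z)$ there are $(x',y',z')\in\mathfrak s$ with $\ell(x')\le Q(\ell(x))$, and $\xi_1,\xi_2,\xi_3\in G$, such that $x=\xi_2^{-1}x'\xi_1$, $z=\xi_3^{-1}z'\xi_1$, and each of
\[
(\xi_2^{-1},x',\xi_1),\qquad(\xi_3^{-1},y',\xi_2),\qquad(\xi_3^{-1},z',\xi_1)
\]
belongs to $C_\zeta^{\ell(x)}$, where $\zeta$ is its product.
\end{enumerate}
\end{definition}

To keep the $3$-paths short, we lift the median to the shortest side of the triangle. Let $\rho(g,g')=\ell(g^{-1}g')$ be the word metric.

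\begin{lemma}\label{centre}
For $g_1,g_2,g_3\in G$ there is $m\in G$ such that, for all $i\ne j$,
\begin{gather*}
mo\in[g_io,g_jo],\qquad\rho(g_i,m)\le2\rho(g_i,g_j),\\
\rho(g_i,m)+\rho(m,g_j)\le3\rho(g_i,g_j).
\end{gather*}
\end{lemma}

\begin{proof}
Choose $k\neq l$ so that $\lambda=\rho(g_k,g_l)$ is least. By Lemma \ref{prefix}, translated by $g_k$, the median of $g_1o,g_2o,g_3o$ equals $mo$ for some $m$ within $\lambda$ of both $g_k$ and $g_l$. Every pair $\{i,j\}$ meets $\{k,l\}$. So one of $g_i,g_j$ is within $\lambda\le\rho(g_i,g_j)$ of $m$, and the other is within $2\rho(g_i,g_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branching}]
Take $\mathfrak s=\{(e,e,e)\}$, so that (b) is trivial. Let $C_z^r$ consist of the $(3,0)$-geodesic $3$-paths to $z$ of the form $(z\xi^{-1},e,\xi)$ with
\[
\ell(\xi)\le2r\quad\text{and}\quad\xi^{-1}o\in[o,z^{-1}o].
\]
The vertex $\xi^{-1}o$ is one of the first $2r+1$ vertices of this segment. Two choices $\xi,\xi'$ giving the same vertex satisfy $\xi'\xi^{-1}\in A\cap B_{4r}$. By Lemma \ref{growth}, (a) holds with $Q(r)=(2r+1)(8r+1)(16r+1)$.

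For (c), apply Lemma \ref{centre} to $(g_1,g_2,g_3)=(e,x^{-1},z^{-1})$ and put $\xi_i=m^{-1}g_i$. Then $\xi_2^{-1}\xi_1=x$ and $\xi_3^{-1}\xi_1=z$. For $i<j$, the triple $(\xi_j^{-1},e,\xi_i)$ is a $3$-path to $\zeta=g_j^{-1}g_i$. By the lemma it is $(3,0)$-geodesic, and $\xi_i^{-1}o\in[o,\zeta^{-1}o]$. Since $i\in\{1,2\}$, we also have $\ell(\xi_i)\le2\rho(g_1,g_2)=2\ell(x)$. So the triple belongs to $C_\zeta^{\ell(x)}$.
\end{proof}

\section{Other groups acting on trees}\label{S-general}

The growth of $A$ entered the proof of Theorem \ref{main} only through \eqref{piece}, and rapid decay of the stabilizers serves equally well there. The resulting statement contains \cite[Proposition 1.3]{CG} for finite graphs of groups. For amalgams it is essentially \cite[Theorem A]{KPT}.

\begin{theorem}
Let $\Gamma$ be a finitely generated group, with word length $\ell$, acting by automorphisms on a simplicial tree. Then $\Gamma$ has rapid decay if and only if every vertex stabilizer has rapid decay with respect to the restriction of $\ell$.
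\end{theorem}

\begin{proof}
Necessity follows by restricting the inequality to a subgroup. For the converse, fix a vertex $o$. Let $S\ni e$ be the finite symmetric generating set defining $\ell$, and put
\[
K=\bigcup_{u\in S}[o,uo],\qquad L=\max_{u\in S}d(o,uo).
\]
As $K$ is finite, a single polynomial $P$ gives rapid decay for all the stabilizers $\Gamma_k$ with $k\in K$.

Define $X_{v,w}$ and $Y_v$ as in Section \ref{S-median}, with $d(o,v)\le Lr$ in the definition of $Y_v$. Since $d(o,xo)\le L\ell(x)$, parts (i) and (iii) of Lemma \ref{cover} hold with the same proofs, with $Lr+1$ in place of $r+1$.

Suppose that $x_0\in X_{v,w}$. The segment $[o,x_0o]$ is covered by the sets $pK$, where $p$ runs through the prefixes of a shortest word for $x_0$. So $x_0=pq$ with $\ell(p)+\ell(q)\le r$, and $v=pk$, $w=q^{-1}k$ for some $k\in K$. As before, $X_{v,w}\subset p\,(\Gamma_k\cap B_{2r})\,q$. Thus $f_{v,w}=\delta_p*\varphi*\delta_q$, where $\varphi$ is supported in $\Gamma_k\cap B_{2r}$ and $\|\varphi\|_2=\|f_{v,w}\|_2$.

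Left convolution by $\varphi$ preserves $\ell^2(\Gamma_k\gamma)$ for each coset $\Gamma_k\gamma$, and acts there as it does on $\ell^2(\Gamma_k)$. Hence $\|f_{v,w}*g_w\|_2\le P(2r)\|f_{v,w}\|_2\|g_w\|_2$. With this in place of \eqref{piece}, the computation of Section \ref{S-RD} gives
\[
\|f*g\|_2\le(Lr+1)^{3/2}P(2r)\,\|f\|_2\|g\|_2 .\qedhere
\]
\end{proof}

\end{document}
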